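\documentclass[a4paper]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{framed}
\usepackage{tikz}

\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\val}{\mathit{val}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Until}{\ \mathrm{Until}\ }
\newcommand{\mem}{\mathrm{mem}}
\newcommand{\VE}{V_{E}}
\newcommand{\VA}{V_{A}}

\title{No Trade-off between Bounds and Memory:\\ A Proof by Counting Visits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We consider games in which a player must reach a target while keeping a counter small.
Fijalkow, Horn, Kuperberg and Skrzypczak showed that no fixed amount of memory suffices in these games,
however much the bound on the counter is relaxed. This refuted a conjecture of Colcombet and L\"oding.

We give a short proof of their theorem, using a game in which the opponent can force many visits to a single vertex.
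The proof also yields optimal parameters: for each $h$, there are finite games of value $h$
in which $h+1$ memory states are needed even to ensure an arbitrarily larger bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper is about the memory needed to win games with counters.
We first recall where the question comes from.

\medskip
\textbf{Regular cost functions.}
Automata whose counters can be incremented and reset define functions rather than languages,
and one asks whether such a function is bounded.
Kirsten's solution to the star-height problem goes through a question of this kind~\cite{Kirsten05}.
A general theory, with a matching logic called cost MSO, was built by Colcombet for finite words~\cite{Colcombet09}
and by Colcombet and L\"oding for finite trees~\cite{ColcombetLoeding10}.
Over trees, the constructions on automata require strategies whose memory does not depend on the values of the counters.

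\medskip
\textbf{LoCo conjecture.}
With infinite trees in mind, Colcombet and L\"oding conjectured that such strategies always exist,
provided one accepts a worse bound on the counters (see~\cite{Colcombet13}).
Some cases are true. No memory is needed when the only goal is to bound one counter~\cite{ColcombetFijalkowHorn24},
and Vanden Boom settled the case of B\"uchi conditions over chronological arenas~\cite{VandenBoom11}.
The general statement was refuted by Fijalkow, Horn, Kuperberg and Skrzypczak.

\begin{theorem}[\cite{FHKS15}]
\label{thm:fhks}
For all $K \ge 1$ and all $N$, some finite $B$-reachability game with one counter has the following two properties:
\begin{itemize}
	\item Eve can ensure $B(K(K+3)) \Until F$ with $3^K$ memory states,
	\item Eve cannot ensure $B(N) \Until F$ with $K+1$ memory states.
\end{itemize}
\end{theorem}

Their proof, the only one we know of, begins with a separate analysis of a game requiring three memory states.
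It then superposes $K$ such games at different scales and argues by induction on $K$.
A winning strategy is normalized, restricted to a well-chosen part of the arena,
and turned by a renaming of its states into a strategy for the previous game with one state fewer.

\medskip
\textbf{Contributions.}
We prove Theorem~\ref{thm:fhks} directly from the definitions, in a sharper form.
Our game is played on a family of nested intervals, and the proof consists of two observations:
\begin{itemize}
	\item Eve wins by comparing the counter with the level of the current interval.
	\item If Eve keeps the counter at most $N$, then Adam can force many visits to one vertex,
	and these visits require distinct memory states.
\end{itemize}
No strategy is normalized or transformed, and no game needs separate treatment.
Memory enters the lower bound only through one use of the pigeonhole principle.
The quantities $3^K$ and $K(K+3)$ drop to $K+2$ and $K+1$, which is optimal.

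The game is a modification of the one in~\cite{FHKS15}, and owes much to it.
From there we take the line along which Adam advances for free, the choice between a forward increment and a backward reset,
and the scales $(N+1)^p$. The ideas of forcing a reset by $N+1$ successive challenges,
of measuring progress by the location of the resets, and of closing a loop on a repeated memory state are also used there.
What we add is to send Eve to the ends of aligned intervals, where~\cite{FHKS15} moves her by fixed distances,
and to count visits instead of eliminating memory states.
The same paper also proves a positive result, for thin tree arenas, which we do not revisit.

\medskip
\textbf{Structure of this document.}
Section~\ref{sec:defs} fixes the notation.
Section~\ref{sec:conjecture} recalls the conjecture and explains why Theorem~\ref{thm:fhks} refutes it.
Section~\ref{sec:proof} contains the proof.

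\section{Definitions}
\label{sec:defs}

\textbf{Arenas.}
An arena is a directed graph $(V,E)$ with an initial vertex $v_0$ and a partition of $V$
into Eve's vertices $\VE$ and Adam's vertices $\VA$.
A play is a finite or infinite path from $v_0$, each edge being chosen by the owner of its source.
A strategy for Eve assigns an outgoing edge to each finite play ending in $\VE$.
A play is consistent with the strategy if all of Eve's moves are the assigned ones,
and the strategy ensures a condition if every maximal consistent play satisfies it.

\medskip
\textbf{Winning conditions.}
In a $B$-reachability game with one counter, the counter starts at $0$,
and each edge increments it ($i$), resets it to $0$ ($r$), or does nothing (no label).
Plays stop upon entering a target set $F$.
The condition $B(N)$ asks that the counter be at most $N$ after every edge of the play,
and $B(N) \Until F$ asks in addition that $F$ be reached.
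The value $\val(v_0)$ of the game is the least $N$ for which Eve can ensure $B(N) \Until F$.

In a $B$-parity game there are $k$ counters, all subject to the bound, and the vertices have colors in $\set{0,\ldots,d}$.
Reaching $F$ is replaced by the parity condition: the largest color occurring infinitely often must be even.
We need these games only to state the conjecture.

\medskip
\textbf{Finite-memory strategies.}
A strategy with set of memory states $M$ is given by an initial state,
an update function $M \times E \to M$ applied at every move of either player,
and a next-move function $\VE \times M \to E$.
Its future behaviour thus depends only on the current vertex and the current memory state.

\section{The conjecture}
\label{sec:conjecture}

We use the formulation of the conjecture considered in~\cite{FHKS15}.

\begin{framed}
\noindent
For suitable functions $\mem : \N^2 \to \N$ and $\alpha : \N^3 \to \N$, the following holds.
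In every $B$-parity game with $k$ counters, $d+1$ colors and finite value $n$,
Eve can ensure both $B(\alpha(d,k,n))$ and the parity condition with $\mem(d,k)$ memory states.
\end{framed}

A $B$-reachability game becomes a $B$-parity game with $d = 1$ if we put an unlabelled loop on each target,
and give color $0$ to the targets and color $1$ to all other vertices.
Given $\mem$ and $\alpha$, apply Theorem~\ref{thm:fhks} with
$$K = \mem(1,1) \qquad \textrm{and} \qquad N = \max \set{\alpha(1,1,n) \mid n \le K(K+3)}.$$
By the first item the game has value at most $K(K+3)$.
The conjecture would then let Eve ensure $B(N) \Until F$ with $K$ memory states, which the second item forbids.

\section{No trade-off, by counting visits}
\label{sec:proof}

We prove the following statement.

\begin{theorem}
\label{thm:main}
For all $h, N \ge 1$, there is a finite $B$-reachability game $\R_{h,N}$ with one counter in which:
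\begin{itemize}
	\item Eve can ensure $B(h) \Until F$ with $h+1$ memory states,
	\item Eve cannot ensure $B(N) \Until F$ with $h$ or fewer memory states.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:fhks} follows by taking $h = K+1$, because $K+2 \le 3^K$ and $K+1 < K(K+3)$
for $K \ge 1$.\footnote{For $N = 0$, use the game for $N = 1$.
As the second inequality is strict, Theorem~\ref{thm:fhks} also follows if $B(N)$ is read as ``less than $N$''.}
We describe the game, and then prove the two items in turn.

\subsection{The game}

Let $b = N+1$. A \emph{position} is an integer between $0$ and $b^h$.
For $0 \le p \le h$, a \emph{block of level $p$} is an interval of integers $[x, x+b^p) \subseteq [0,b^h)$
such that $x$ is a multiple of $b^p$.
Blocks of level $0$ are singletons, and each block of level $p \ge 1$ splits into $N+1$ consecutive blocks of level $p-1$.

The play starts at position $0$, and the target is position $b^h$.
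At a position $n < b^h$, Adam may:
\begin{itemize}
	\item \emph{step} to $n+1$, or
	\item \emph{challenge} Eve on a block of level less than $h$ that contains $n$.
\end{itemize}
Challenged on the block $[x,x+b^p)$, Eve may:
\begin{itemize}
	\item \emph{increment}, and leave the block by moving to $x + b^p$, or
	\item \emph{reset}, and start the block again by moving to $x$.
\end{itemize}
Formally, $\VA$ is the set of positions, $\VE$ is the set of blocks of level less than $h$, $v_0 = 0$ and $F = \set{b^h}$.
The edges are
$$n \longrightarrow n+1, \qquad
n \longrightarrow I, \qquad
I \xrightarrow{\ i\ } x+b^p, \qquad
I \xrightarrow{\ r\ } x,$$
for all $I = [x,x+b^p) \in \VE$ and $n \in I$. Figure~\ref{fig:game} shows a small instance.

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[>=stealth,
	adam/.style={draw,rectangle,minimum size=6mm},
	eve/.style={draw,circle,inner sep=1pt,font=\scriptsize}]
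\foreach \n in {0,1,2,3}
	\node[adam] (v\n) at (2.4*\n,0) {$\n$};
\node[adam,double] (v4) at (9.6,0) {$4$};
\foreach \n/\m in {0/1,1/2,2/3,3/4} {
	\node[eve] (a\n) at (2.4*\n+1.2,-1.5) {$[\n,\m)$};
	\draw[->] (v\n) -- (v\m);
	\draw[->] (v\n) to[bend left=15] (a\n);
	\draw[->] (a\n) to[bend left=15] node[pos=.3,below left=-2pt] {$r$} (v\n);
	\draw[->] (a\n) -- node[above left=-2pt] {$i$} (v\m);
}
\foreach \n/\m/\k in {0/1/2,2/3/4} {
	\node[eve] (b\n) at (2.4*\m,1.7) {$[\n,\k)$};
	\draw[->] (v\n) -- (b\n);
	\draw[->] (v\m) -- (b\n);
	\draw[->] (b\n) to[bend right=25] node[above] {$r$} (v\n);
	\draw[->] (b\n) to[bend left=25] node[above] {$i$} (v\k);
}
\end{tikzpicture}
\caption{\label{fig:game} The game $\R_{2,1}$. Squares belong to Adam and circles to Eve.}
\end{figure}

\subsection{A strategy with $h+1$ memory states}

Eve stores the value $c$ of the counter, and follows a single rule:
\begin{center}
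\emph{on a block of level $p$, increment if $c \le p$, and reset otherwise.}
\end{center}
Challenges have level at most $h-1$, so the counter never exceeds $h$,
and the memory states $0,\ldots,h$ suffice.
It remains to see that $F$ is reached.

Take a maximal play consistent with the rule, and cut it into \emph{phases} after each reset.
Each phase starts with $c = 0$, and the positions it visits increase strictly until its closing reset, if it has one.
We claim that each phase starts at a larger position than the previous one.

Consider a phase that starts at position $s$ and ends with a reset on the block $[x,x+b^p)$, challenged from position $n$.
Just before this reset we have $c > p$, so at some point of the phase the counter went from $p$ to $p+1$.
By the rule, that increment was made on a block of level at least $p$.
It therefore led to a position $y$ which is a multiple of $b^p$, and $s < y \le n$.
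Since $x$ is the largest multiple of $b^p$ not exceeding $n$, we get $x \ge y > s$.
The next phase starts at $x$, which proves the claim.

Hence there are finitely many phases. In the last one the position only increases, so the play ends in $F$.
This proves the first item of Theorem~\ref{thm:main}.

\subsection{A lower bound of $h+1$}

The following lemma makes no assumption on memory.

\begin{lemma}
\label{lem:visits}
If $\sigma$ ensures $B(N)$ in $\R_{h,N}$,
then some finite play consistent with $\sigma$ visits the same position $h+1$ times.
\end{lemma}

\begin{proof}
For $j = 0,\ldots,h$, we construct a finite play $\pi_j$ consistent with $\sigma$ and a block $I_j$ of level $h-j$ such that:
\begin{center}
$\pi_j$ visits every position of $I_j$ at least $j$ times,\\
and then ends with one further visit to the first position of $I_j$.
\end{center}
For $j = h$ this gives the lemma.
To begin, let $I_0 = [0,b^h)$ and let $\pi_0$ consist of the initial position alone.

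Let $j < h$, and split $I_j$ into its $N+1$ blocks of level $h-j-1$.
At the end of $\pi_j$, the play is at the first position of the first of them.
Adam steps through this block up to its last position, and then challenges Eve on it.
If she increments, the play is at the first position of the next block, where Adam does the same, and so on.
Eve cannot increment on all $N+1$ blocks, since the counter would exceed $N$.
So she resets on one of them. Call this block $I_{j+1}$, and let $\pi_{j+1}$ end with this reset.
Adam's walk through $I_{j+1} \subseteq I_j$ has added one visit to the $j$ already counted at each of its positions,
and the reset then returns to its first position.
\qed
\end{proof}

Now suppose that a strategy $\sigma$ with at most $h$ memory states ensures $B(N)$.
Two of the $h+1$ visits given by Lemma~\ref{lem:visits} occur with the same memory state.
Repeating forever the part of the play between them gives an infinite play consistent with $\sigma$, which never reaches $F$.
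So $\sigma$ does not ensure $B(N) \Until F$, and the proof of Theorem~\ref{thm:main} is complete.

\begin{remark}
The parameters of Theorem~\ref{thm:main} cannot be improved when $N \ge h$.
Indeed, in any $B$-reachability game with one counter and value $n$, Eve can ensure $B(n) \Until F$ with $n+1$ memory states:
she stores the counter and plays positionally in the resulting reachability game (see also~\cite[Lemma~1]{FHKS15}).
A game satisfying the second item therefore has value at least $h$, and $\R_{h,N}$ has value exactly $h$.
\end{remark}

\section*{Conclusion}

We reproved the theorem of~\cite{FHKS15} with a one-line strategy for Eve and a count of visits for Adam.
The argument shows that for one counter, storing the value of the counter is optimal in the worst case:
no relaxation of the bound depending only on the value of the game saves even one memory state.

The lower bound rests on returning to the same vertex.
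It therefore says nothing about acyclic arenas, and in particular nothing about tree arenas,
the case of the conjecture that matters for cost MSO over infinite trees.

\end{document}
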